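\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lsp}{\mathfrak{sp}}

\title[Lifting symmetric groups]{A short proof of Yelton's theorem on lifting symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yelton proved that a closed subgroup of $\Sp_{2g}(\zz_2)$, $g \geq 2$, whose reduction
modulo $2$ contains the standard copy of $S_{2g+2}$ (resp.\ $S_{2g+1}$) contains the
principal congruence subgroup of level $2$ (resp.\ $8$). He also showed that the lifts of
$S_{2g+1}$ of level exactly $8$ are conjugate, and found their order modulo $8$. We give a
short, self-contained proof of all of these statements. Its starting point is that a
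transposition can be lifted to an element of the subgroup whose square is $-1$ on a
symplectic plane.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Fix an integer $d \geq 5$ and put $g = \lfloor (d-1)/2 \rfloor$. The subsets of
$\{1, \dots, d\}$ of even size form an $\ff_2$-vector space under symmetric difference. Let
$\bar V$ be this space if $d$ is odd, and its quotient by the line spanned by
$\{1, \dots, d\}$ if $d$ is even. Write $v_I \in \bar V$ for the class of a subset $I$. Then
$\bar V$ has dimension $2g$ and carries the nondegenerate alternating form
$\langle v_I, v_J \rangle = \#(I \cap J) \bmod 2$. The symmetric group $S_d$ acts faithfully
on $\bar V$ and preserves the form. This action is the \textit{standard representation}, and
its image is denoted by $\mathfrak{S}_d \subseteq \Sp(\bar V)$.

Let $V$ be a free $\zz_2$-module of rank $2g$ with an alternating form
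$\langle \cdot, \cdot \rangle$, and suppose that $V/2V$ is identified with the symplectic
space $\bar V$. We are concerned with how small a closed subgroup of $\Sp(V)$ can be if its
reduction contains $\mathfrak{S}_d$.

\subsection{Main result}

Let $\varpi_{2^n} : \Sp(V) \to \Sp(V/2^nV)$ be the reduction map and $\Gamma(2^n)$ its
kernel. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{Yelton \cite[Theorem 1.1]{Y}}] \label{thm main}
Let $G$ be a closed subgroup of $\Sp(V)$ with $\varpi_2(G) \supseteq \mathfrak{S}_d$.

a) For even $d \geq 6$, we have $G \supseteq \Gamma(2)$. Hence $G$ is open and
$G = \varpi_2^{-1}(\varpi_2(G))$.

b) For odd $d \geq 5$, we have $G \supseteq \Gamma(8)$, so $G$ is open. The groups $G$ with
$\varpi_2(G) = \mathfrak{S}_d$ and $G \not\supseteq \Gamma(4)$ satisfy
$\#\varpi_8(G) = d! \cdot 2^{4g^2 - 2g}$, and any two of them are conjugate in
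$\varpi_2^{-1}(\mathfrak{S}_d)$.
\end{thm}

The idea is to choose good lifts inside $G$ before computing anything. A $3$-cycle lifts to
an element of order $3$, which splits off a symplectic plane from $V$. The transpositions
$(1\,2)$ and $(4\,5)$ have lifts $s, z \in G$ respecting the splitting, and $s^2 = -1$ on
the plane. The key elements of $G$ at levels $2$, $4$ and $8$ are then $s^2$, the commutator
of $z$ with a slight modification of $s$, and $s^4$.

We construct $s$ and $z$ in \S\ref{sec2} and prove part (a) in \S\ref{sec3}. The order and
conjugacy statements are established modulo $8$ in \S\ref{sec4}, and \S\ref{sec5} completes
part (b). In \S\ref{sec6}, which is not needed for the theorem, we write down a group of
level exactly $8$. The only results quoted in the proofs are Sylow's theorem for profinite
groups and Shapiro's lemma.

\subsection{Abelian varieties and earlier work}

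The question comes from hyperelliptic curves $y^2 = f(x)$ over a field $F$ of characteristic
not $2$. If $f$ has degree $d$ and has Galois group $S_d$ over $F(\mu_{2^\infty})$, then the
absolute Galois group of the latter field acts on the $2$-adic Tate module of the Jacobian
through a group $G$ as above. Zarhin \cite{Z} proved open image theorems for such Jacobians
under hypotheses on $F$, and Theorem \ref{thm main} bounds the level by group theory alone.
Two related results predate it. A closed subgroup surjecting onto $\Sp(\bar V)$ is all of
$\Sp(V)$; see \cite[Theorem 1]{LSTX}. Brumer and Kramer \cite[Theorem 2.1.1]{BK} showed that
$G \supseteq \Gamma(2)$ if $\varpi_2(G) = \mathfrak{S}_d$ and $G$ contains a transvection
which is nontrivial modulo $2$.

The only previous proof of Theorem \ref{thm main} known to us is the one in \cite{Y}. It
lifts each transposition to a transvection, which need not lie in $G$, and records the
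discrepancy by ``quasi-cocycles'' modulo $4$ and $8$. These are classified using generators
and relations for $S_d$, identities among products of transvections, and an explicit
description of $\varpi_8(G \cap \Gamma(2))$. The proof below needs none of these.

\subsection{Acknowledgments}

We take from \cite{Y} the plan of working one level at a time, the subspace $N$ spanned by
triangles, and the idea of squaring a lift of a transposition. The reduction in Proposition
\ref{prop L2} to finding a single graph with an odd number of edges follows
\cite[Lemma 4.1]{Y}. Lemma \ref{lemma key} is a form of the two conditions in
\cite[Lemma 3.7]{Y}, and it yields the same contradiction for even $d$. An involution equal
to $-1$ on a plane also figures in \cite[\S5]{Y}, where it is built from transvections. The
basis of $\lsp$ used below is from \cite[Lemma 2.2.1]{BK}, and passing to higher levels by
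taking powers goes back to Serre \cite[IV, \S3.4]{S1}. The Frattini argument, the use of
$H^1$ to prove conjugacy, and the vanishing of $H^1(S_d, \bar V)$ for odd $d$ are standard.
What we add is the choice of $s$ and $z$ and the short computations it permits.

\section{Preliminaries} \label{sec2}

Put $E = \varpi_2^{-1}(\mathfrak{S}_d)$. Replacing $G$ by $G \cap E$, we assume from now on
that $\varpi_2(G) = \mathfrak{S}_d$, and we identify this group with $S_d$. A bar denotes
reduction modulo $2$, and $[u, u'] = uu'u^{-1}u'^{-1}$. For $a$ in $V$ or $\bar V$, let
$T_a(x) = \langle x, a \rangle a$ and let $t_a = 1 + T_a$ be the associated transvection. We
have $T_a^2 = 0$ and $t_a^k = 1 + kT_a$, and $ut_au^{-1} = t_{ua}$ for symplectic $u$. We
abbreviate $v_{ij} = v_{\{i,j\}}$ and $T_{ij} = T_{v_{ij}}$, so that $(i\,j)$ acts on
$\bar V$ as $1 + T_{ij}$.

\subsection{The space $\lsp$ and its subspace $N$}

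Let $\lsp$ be the space of endomorphisms $X$ of $\bar V$ with
$\langle Xv, v' \rangle = \langle v, Xv' \rangle$ for all $v, v'$. The group $S_d$ acts on
it by conjugation.

Put $m = 2g + 1$. Each element of $\bar V$ is $v_I$ for a unique
$I \subset \{1, \dots, m\}$. This identifies $\bar V$ with the space of even-weight vectors
in $\ff_2^m$ under the dot product, and the all-ones vector spans an orthogonal complement.
Extending endomorphisms by zero on that complement identifies $\lsp$ with the symmetric
$m \times m$ matrices whose rows sum to zero. The entries above the diagonal are arbitrary
and determine the matrix. So we may view elements of $\lsp$ as \textit{graphs} on
$\{1, \dots, m\}$, with the edges $T_{ij}$ ($i < j \leq m$) as a basis.

Let $\partial X$ be the diagonal of the matrix $X$. Since $\partial T_a = a$, this defines a
surjection $\partial : \lsp \to \bar V$. The symmetry of $X$ gives
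\begin{equation} \label{eq diag}
\langle v, Xv \rangle = \langle v, \partial X \rangle \qquad (v \in \bar V),
\end{equation}
so $\partial$ is $S_d$-equivariant. Its kernel $N$ has dimension
$\binom{m}{2} - 2g = 2g^2 - g$ and consists of the graphs in which all degrees are even. It
is spanned by the \textit{triangles} $\Delta_{ijk} = T_{ij} + T_{ik} + T_{jk}$
($i < j < k \leq m$). Indeed, adding triangles $\Delta_{1jk}$ removes all edges not containing
the vertex $1$, and if any edge remains then some vertex has degree $1$.

\subsection{The layers of $G$}

For $n \geq 1$ and $u \in \Gamma(2^n)$, let $\ell_n(u)$ be the reduction of $(u - 1)/2^n$.
Then $\ell_n : \Gamma(2^n) \to \lsp$ is a homomorphism with kernel $\Gamma(2^{n+1})$, and it
is compatible with conjugation by $\Sp(V)$. Hence
\[ L_n := \ell_n(G \cap \Gamma(2^n)) \]
is an $S_d$-stable subspace of $\lsp$. If $u, u' \in \Gamma(2)$ have images $X, X'$ under
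$\ell_1$, then expanding modulo $8$ gives
\begin{equation} \label{eq rules}
\ell_2(u^2) = X + X^2, \qquad \ell_2([u, u']) = XX' + X'X.
\end{equation}
For $n \geq 2$ and $u \in \Gamma(2^n)$ we simply have $\ell_{n+1}(u^2) = \ell_n(u)$, so
$L_2 \subseteq L_3 \subseteq \cdots$.

\begin{lemma} \label{lemma layers}
If $L_n \supsetneq N$, then $G \supseteq \Gamma(2^n)$.
\end{lemma}

\begin{proof}
The $S_d$-stable subspace $\partial L_n$ contains some $v_I \neq 0$. For $i \in I$ and
$j \notin I$ it contains $v_I + (i\,j)v_I = v_{ij}$, so it is all of $\bar V$. Thus
$L_n = \lsp$. Since $T_{ij}^2 = 0$, the squaring rules show that every $L_k$ with $k \geq n$
contains all the edges. Therefore the closed group $G \cap \Gamma(2^n)$ is dense in
$\Gamma(2^n)$.
\end{proof}

\subsection{Two lifts adapted to a $3$-cycle}

\begin{prop} \label{prop lifts}
There are an orthogonal decomposition $V = P \oplus Q$ with
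\[ \bar P = \{0, v_{12}, v_{13}, v_{23}\}, \qquad
   \bar Q = \{v_I : I \text{ contains all or none of } 1, 2, 3\}, \]
and lifts $s \in G$ of $(1\,2)$ and $z \in G$ of $(4\,5)$ preserving $P$ and $Q$, such that
$s^2 = -1$ on $P$.
\end{prop}

\begin{proof}
In a profinite group, Sylow $3$-subgroups exist and are all conjugate
\cite[I, \S1.4]{S2}. Apply this to the preimage $H$ of $\langle (1\,2\,3) \rangle$ in $G$,
in which the pro-$2$ group $G \cap \Gamma(2)$ is normal of index $3$. We find that
$(1\,2\,3)$ has a lift $\omega \in G$ of order $3$, and that all subgroups of $H$ of order
$3$ are conjugate under $G \cap \Gamma(2)$. Any lift in $G$ of $(1\,2)$ or $(4\,5)$
normalizes $H$. After multiplication by an element of $G \cap \Gamma(2)$, it therefore
normalizes $\langle \omega \rangle$. Choose $s$ and $z$ in this way.

The self-adjoint idempotent $e = (1 + \omega + \omega^2)/3$ commutes with $s$ and $z$. Let
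$P$ be its kernel and $Q$ its image. The two subspaces in the statement span $\bar V$, and
$\bar e$ is $0$ on the first and $1$ on the second, so they are $\bar P$ and $\bar Q$.

Reduction modulo $2$ shows that $s$ inverts $\omega$, so
$\omega^{-k}s\omega^k = s\omega^{2k}$. Thus $s$, $s\omega$ and $s\omega^2$ have the same
trace on $P$. Their sum vanishes on $P$, so this trace is $0$. As $s|_P$ is a symplectic
automorphism of a plane, it has determinant $1$, and Cayley--Hamilton gives
$(s|_P)^2 = -1$.
\end{proof}

We keep $P, Q, s, z$ for the rest of the proof, and write
\[ s = hr = rh, \qquad r = s|_P \oplus 1_Q, \qquad h = 1_P \oplus s|_Q. \]
The factors $r$ and $h$ lie in $\Sp(V)$, though not necessarily in $G$. Since $(1\,2)$ is
trivial on $\bar Q$, we have $h \in \Gamma(2)$. Put $Y = \ell_1(h)$. By \eqref{eq diag},
\begin{equation} \label{eq Q}
\tfrac12 \langle x, sx \rangle \bmod 2 = \langle \bar x, \partial Y \rangle
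\qquad (x \in Q).
\end{equation}

\section{Lifting to $\zz/4\zz$} \label{sec3}

\begin{lemma} \label{lemma L1}
We have $\ell_1(s^2) = \Delta_{123}$. Consequently $L_1 \supseteq N$.
\end{lemma}

\begin{proof}
Since $h^2 \in \Gamma(4)$, we have $s^2 \equiv r^2 = (-1_P) \oplus 1_Q \pmod 4$. So
$\ell_1(s^2)$ is $1$ on $\bar P$ and $0$ on $\bar Q$, as is $\Delta_{123}$. Being
$S_d$-stable, $L_1$ contains every triangle.
\end{proof}

By Lemma \ref{lemma layers}, either $G \supseteq \Gamma(2)$ or $L_1 = N$. The second case
is governed by one congruence.

\begin{lemma} \label{lemma key}
Suppose that $L_1 = N$. Let $u \in G$ lift a transposition $(i\,j)$, let
$I \subseteq \{1, \dots, d\}$ be a subset of even size stable under $(i\,j)$, and let
$x \in V$ lift $v_I$. Then
\[ \langle x, ux \rangle \equiv \#(I \cap \{i, j\}) \pmod 4. \]
\end{lemma}

\begin{proof}
We have $ux \equiv x \equiv u^{-1}x \pmod 2$, so $\langle x, ux \rangle$ is even. Its class
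modulo $4$ does not depend on the lifts. Indeed, replacing $x$ by $x + 2y$ changes this
class by $2\langle y, ux - u^{-1}x \rangle \equiv 0$. Replacing $u$ by $\gamma u$ with
$\gamma \in G \cap \Gamma(2)$ changes it by $2\langle v_I, \ell_1(\gamma)v_I \rangle$, which
vanishes by \eqref{eq diag} because $L_1 = N$.

After conjugating in $G$, we may therefore take $(i\,j) = (1\,2)$ and $u = s$. The vectors
$v_I$ in question form the space $\ff_2 v_{12} \oplus \bar Q$, on which
$\lambda(\bar x) = \frac12 \langle x, sx \rangle \bmod 2$ is well defined. Conjugating $s$
by a lift in $G$ of a permutation of $\{3, \dots, d\}$ gives another lift of $(1\,2)$, so
$\lambda$ is invariant under such permutations.

Let $p \in P$ lift $v_{13}$. Then $b = p + sp \in P$ lifts $v_{12}$, and
\[ \langle b, sb \rangle = \langle p + sp, sp - p \rangle = 2\langle p, sp \rangle
   \equiv 2 \pmod 4, \]
so $\lambda(v_{12}) = 1$. By \eqref{eq Q}, $\lambda$ is linear on $\bar Q$. Since $P$ and
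$Q$ are orthogonal and $s$-stable, it is linear on all of $\ff_2 v_{12} \oplus \bar Q$. It
takes the same value on all $v_{kl}$ with $3 \leq k < l \leq d$, and this value is $0$
because $v_{34} + v_{45} = v_{35}$. As $I$ is a disjoint union of such pairs $\{k, l\}$ and
possibly $\{1, 2\}$, the congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(a)]
If $d$ is even and $L_1 = N$, then Lemma \ref{lemma key} with $I = \{1, \dots, d\}$ and
$x = 0$ gives $0 \equiv 2 \pmod 4$. Hence $L_1 \supsetneq N$ and $G \supseteq \Gamma(2)$.
\end{proof}

\section{Lifting to $\zz/8\zz$} \label{sec4}

In this section and the next, $d = m$ is odd. There is nothing to prove if
$G \supseteq \Gamma(2)$, so we also assume that $L_1 = N$. Put $w = v_{\{4, \dots, d\}}$, a
nonzero element of $\bar Q$.

\subsection{The second layer}

\begin{lemma} \label{lemma sz}
We have $\partial Y = w$ and $z|_P \equiv \pm 1 \pmod 4$.
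\end{lemma}

\begin{proof}
Both $w$ and $\partial Y$ are orthogonal to $\bar P$, the latter by \eqref{eq diag} since
$Y\bar P = 0$. For $v_I \in \bar Q$, Lemma \ref{lemma key} and \eqref{eq Q} show that
$\langle v_I, \partial Y \rangle = 1$ exactly when $I \supseteq \{1, 2, 3\}$, that is,
exactly when $\langle v_I, w \rangle = 1$. So $\partial Y = w$.

As $(4\,5)$ is trivial on $\bar P$, we can write $z|_P = 1 + 2Z$. Lemma \ref{lemma key}
gives $\langle v, \bar Z v \rangle = 0$ for all $v \in \bar P$. Thus $\bar Z$ preserves
every line in the plane $\bar P$, so it is a scalar.
\end{proof}

\begin{prop} \label{prop L2}
We have $L_2 \supseteq N$.
\end{prop}

\begin{proof}
\textbf{Step 1:} We find a graph in $L_2$ with an odd number of edges.

Let $\varepsilon : \lsp \to \ff_2$ count edges modulo $2$, and let $K \subset \Gamma(4)$ be
the kernel of $\varepsilon \circ \ell_2$. Since $\varepsilon$ is $S_d$-invariant, $K$ is
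normal in $E$ and $\Gamma(4)/K$ is central in $E/K$. So the class modulo $K$ of a commutator
in $E$ depends only on its two entries modulo $4$.

Let $a \in Q$ lift $w$. By Lemma \ref{lemma sz}, $\ell_1(t_a^2h^{-1}) = T_w + Y$ lies in
$\ker \partial = L_1$. Hence $G$ contains an element $s'$ congruent modulo $4$ to
$t_a^2h^{-1}s = t_a^2r$. By the same lemma, $z$ is congruent modulo $4$ to
$z' = (\pm 1_P) \oplus z|_Q$, which commutes with $r$. Therefore
\[ [z, s'] \equiv [z', t_a^2r] = [z', t_a^2] = t_{za}^2\,t_a^{-2} \pmod K. \]
Write $za = a + 2y$. Then $t_{za}^2 \equiv t_a^2 + 4B \pmod 8$, where
$B(x) = \langle x, a \rangle y + \langle x, y \rangle a$. So $t_{za}^2t_a^{-2}$ lies in
$\Gamma(4)$, and its image under $\ell_2$ is the matrix $\bar B$ with entries
$w_i\bar y_j + w_j\bar y_i$. Since $\sum_i w_i = 0$, we get
\[ \varepsilon(\bar B) = \sum_{i \neq j} w_i\bar y_j = \sum_i w_i\bar y_i
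   = \tfrac12 \langle a, za \rangle \bmod 2. \]
This equals $1$ by Lemma \ref{lemma key} with $I = \{4, \dots, d\}$. Thus
$X = \ell_2([z, s']) \in L_2$ has $\varepsilon(X) = 1$.

\textbf{Step 2:} We deduce that $L_2$ contains the triangles.

Let $X' \in L_2$ be the sum of the translates of $X$ by the $d$ powers of a $d$-cycle. As
$d$ is odd, $\varepsilon(X') = 1$. As a $d$-cycle fixes no nonzero vector of $\bar V$, we
have $\partial X' = 0$. So $X'$ is a sum of an odd number of triangles. On the other hand,
by \eqref{eq rules} the space $L_2$ contains
\[ \Delta_{123}\Delta_{345} + \Delta_{345}\Delta_{123}
   = T_{14} + T_{15} + T_{24} + T_{25} = \Delta_{124} + \Delta_{125}. \]
(The matrix of a triangle is its adjacency matrix, so the products count paths of length
two through the vertex $3$.) By $S_d$-stability, any two triangles sharing an edge are
congruent modulo $L_2$, and hence so are any two triangles. Each triangle is therefore
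congruent to $X'$, which lies in $L_2$.
\end{proof}

\subsection{The image of $G$ modulo $8$}

\begin{lemma} \label{lemma H1}
We have $H^1(\varpi_4(G), \bar V) = 0$.
\end{lemma}

\begin{proof}
The group $\varpi_4(G)$ is an extension of $S_d$ by $N$, and $N$ acts trivially on $\bar V$.
So a cocycle $f$ restricts to an $S_d$-equivariant homomorphism $N \to \bar V$. By Lemma
\ref{lemma L1},
\[ f(\Delta_{123}) = f(s^2) = f(s) + (1\,2)f(s) \in \{0, v_{12}\}. \]
This vector is fixed by $(1\,2\,3)$, so it is $0$. Thus $f$ vanishes on $N$ and comes from a
cocycle on $S_d$. Shapiro's lemma \cite[I, \S2.5]{S2} gives
$H^1(S_d, \ff_2^d) \cong H^1(S_{d-1}, \ff_2) = \ff_2$. Since
$\ff_2^d = \bar V \oplus \ff_2$ and $H^1(S_d, \ff_2) = \ff_2$, we get
$H^1(S_d, \bar V) = 0$.
\end{proof}

\begin{prop} \label{prop conj}
Let $G$ and $G'$ be closed subgroups of $E$ which surject onto $\mathfrak{S}_d$ and do not
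contain $\Gamma(4)$. Then $\#\varpi_8(G) = d! \cdot 2^{4g^2 - 2g}$, and $G\Gamma(8)$ and
$G'\Gamma(8)$ are conjugate under $\Gamma(2)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lemma layers} and \ref{lemma L1} and Proposition \ref{prop L2}, both groups
have $L_1 = L_2 = N$. So their images modulo $4$ have order $d! \cdot \#N$, and their images
modulo $8$ have order $d! \cdot (\#N)^2 = d! \cdot 2^{4g^2 - 2g}$.

We have $G\Gamma(2) = G'\Gamma(2)$. It suffices to show, for $n = 1, 2$, that if
$G\Gamma(2^n) = G'\Gamma(2^n)$, then $G\Gamma(2^{n+1}) = G'\Gamma(2^{n+1})$ after
conjugating $G'$ by an element of $\Gamma(2^n)$.

For $u \in G$, choose $\gamma_u \in \Gamma(2^n)$ with $\gamma_uu \in G'$, and put
$f(u) = \partial\ell_n(\gamma_u) \in \bar V$. This is independent of the choice, because
$\partial\ell_n$ kills $G' \cap \Gamma(2^n)$. Taking
$\gamma_{uu'} = \gamma_u \cdot u\gamma_{u'}u^{-1}$ shows that $f$ is a cocycle. Taking
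$\gamma_u = u^{-1}$ shows that $f$ vanishes on $G \cap \Gamma(2^n)$, so it factors through
$\varpi_4(G)$. By Lemma \ref{lemma H1}, there is $b \in V$ with
$f(u) = \bar b + \bar u\bar b$ for all $u$.

The element $\gamma = t_b^{2^n}$ has $\partial\ell_n(\gamma) = \bar b$. Replacing $G'$ by
$\gamma G'\gamma^{-1}$ replaces $\gamma_u$ by $\gamma\gamma_u \cdot u\gamma^{-1}u^{-1}$, and
so makes $f = 0$. Now $\ell_n(\gamma_u) \in N = \ell_n(G' \cap \Gamma(2^n))$, so $\gamma_u$,
and with it $u$, lies in $G'\Gamma(2^{n+1})$. Thus
$G\Gamma(2^{n+1}) \subseteq G'\Gamma(2^{n+1})$, and the orders computed above force
equality.
\end{proof}

\section{Lifting to $\zz/16\zz$} \label{sec5}

\begin{proof}[Proof of Theorem \ref{thm main}(b)]
By Proposition \ref{prop L2}, $L_3 \supseteq L_2 \supseteq N$. Since $r^4 = 1$, we have
$s^4 = h^4 \in G \cap \Gamma(8)$, so $L_3$ also contains
\[ \ell_3(h^4) = \ell_2(h^2) = Y + Y^2. \]
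For every $v$ we have $\langle v, Y^2v \rangle = \langle Yv, Yv \rangle = 0$, so
$\partial(Y^2) = 0$ by \eqref{eq diag}. Lemma \ref{lemma sz} then gives
$\partial(Y + Y^2) = w \neq 0$. Thus $L_3 \supsetneq N$, and $G \supseteq \Gamma(8)$ by
Lemma \ref{lemma layers}. The remaining assertions follow from Proposition
\ref{prop conj}, as we now know that both groups there contain $\Gamma(8)$.
\end{proof}

\section{An example} \label{sec6}

Groups of level exactly $8$ do occur \cite[Theorem 4.13]{Y}. We close with a direct
construction. It is modelled on the characters of order $4$ of the level $2$ congruence
subgroup, which are familiar from the theory of theta constants; see \cite{I} and
\cite{Sa}.

\begin{prop}
For odd $d \geq 5$, there is an open subgroup $G_0$ of $\Sp(V)$ with
$\varpi_2(G_0) = \mathfrak{S}_d$ and $G_0 \not\supseteq \Gamma(4)$.
\end{prop}

\begin{proof}
The $S_d$-invariant function $q(v_I) = \frac12\#I \bmod 2$ satisfies
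$q(v + v') = q(v) + q(v') + \langle v, v' \rangle$. For $x$ and $x' = x + 2y$ in $V$, put
\[ \delta(x, x') = \langle x, y \rangle + 2q(\bar y) \in \zz/4\zz. \]
Then $\delta$ is $E$-invariant, and the identity for $q$ gives
$\delta(x, x'') = \delta(x, x') + \delta(x', x'')$. Let $x_i \in V$ lift
$v_{\{1, \dots, d\} \smallsetminus \{i\}}$, and let $A \cong (\zz/4\zz)^{2g}$ be the
quotient of the permutation module $(\zz/4\zz)^d$ by the constant vectors. The two
properties of $\delta$ show that
\[ c : E \to A, \qquad
   c(u) = \bigl(\delta(x_i, ux_{\bar u^{-1}(i)})\bigr)_{1 \leq i \leq d}, \]
is a cocycle. So $G_0 = c^{-1}(0)$ is a subgroup, and it is open because it contains
$\Gamma(8)$.

On $\Gamma(2)$ the map $c$ is a homomorphism, and $c(u) \equiv \partial\ell_1(u) \pmod 2$ by
\eqref{eq diag}. As $d$ is odd, $\bar V$ maps onto $A/2A$, so $c(\Gamma(2)) = A$. Therefore
every coset of $\Gamma(2)$ in $E$ meets $G_0$, that is, $\varpi_2(G_0) = \mathfrak{S}_d$.
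Finally, $c$ does not vanish on $\Gamma(4)$, since $\Gamma(2)/\Gamma(4)$ has exponent $2$
while $A$ has exponent $4$.
\end{proof}

\end{document}
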